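# Global bounds for the cubic NLS in almost critical spaces from one scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Wang proved uniform-in-time bounds and global well-posedness for the cubic NLS in $M^{2,p}(\mathbb R)$, and for its renormalization in $\mathcal FL^p(\mathbb T)$, for $2\le p<\infty$. We give a short elementary proof with the same exponents. It treats the line, the circle and both signs at once. The conserved quantities come from a scalar Riccati equation, solved by contraction in the Wiener algebra. No determinants, traces, Galilean boosts or rescalings are used, and no result on integrability is quoted.

## 1. Introduction

Let $\mathcal M=\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\sigma=\pm1$. We consider
$$
iu_t=u_{xx}-2\sigma|u|^2u \tag{NLS}
$$
and, on $\mathbb T$, the renormalized equation
$$
iv_t=v_{xx}-2\sigma(|v|^2-2\mu)v,\qquad \mu=\frac1{2\pi}\int_{\mathbb T}|v|^2dx. \tag{rNLS}
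$$
A function is called *smooth* if it lies in $H^k(\mathcal M)$ for every $k$. A *smooth solution* is one in $C^1(\mathbb R;H^k)$ for every $k$. This includes Schwartz solutions on $\mathbb R$.

Let $d\xi$ denote Lebesgue measure on $\mathbb R$ if $\mathcal M=\mathbb R$, and counting measure on $\mathbb Z$ if $\mathcal M=\mathbb T$. Put $\hat f(\xi)=\frac1{2\pi}\int_{\mathcal M}fe^{-ix\xi}dx$. In both cases
$$
\widehat{fg}=\hat f*\hat g,\qquad 
\langle f,g\rangle:=\frac1{2\pi}\int_{\mathcal M}f\bar g\,dx=\int\hat f\,\overline{\hat g}\,d\xi .
$$
Fix $2\le p<\infty$, and let $X$ be the space with norm
$$
\|f\|_X=\Big(\sum_{j\in\mathbb Z}\|\hat f\|_{L^2([j,j+1),\,d\xi)}^p\Big)^{1/p}.
$$
On the circle $X=\mathcal FL^p(\mathbb T)$, and on the line $X=M^{2,p}(\mathbb R)$. Smooth frequency cutoffs, or another normalization of $\hat f$, give equivalent norms and affect only the constant below.

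**Theorem** (Oh–Wang [13]). *Let $2\le p<\infty$.*

**(a)** *Every smooth solution of* (NLS) *on $\mathbb R$ or $\mathbb T$ satisfies*
$$
\sup_{t\in\mathbb R}\|u(t)\|_X\le C(p)\,\big(1+\|u(0)\|_X\big)^{\frac p2-1}\|u(0)\|_X. \tag{1}
$$

**(b)** (NLS) *is globally well-posed in $M^{2,p}(\mathbb R)$, and* (rNLS) *is globally well-posed in $\mathcal FL^p(\mathbb T)$.*

We prove (a) from first principles. As in [13], part (b) then follows by iterating the earlier local theory of Guo [4] and Grünrock–Herr [3].

### Previous proofs

Conserved quantities controlling $H^s$ norms down to $s>-\frac12$ were constructed by Koch–Tataru [10] and Killip–Vişan–Zhang [7]. Oh and Wang start from the perturbation determinant of [7],
$$
\operatorname{Re}\sum_{j\ge1}\frac{(\mp1)^{j-1}}j\operatorname{tr}\Big\{\big[(\kappa-\partial)^{-1/2}u(\kappa+\partial)^{-1}\bar u(\kappa-\partial)^{-1/2}\big]^j\Big\}.
$$
From [7] they take its conservation, a formula for its first term, and a logarithmically weighted Hilbert–Schmidt estimate for the other terms. They evaluate it on all integer Galilean boosts of $u$ and sum. Large data are handled by scaling. For the circle, this requires redoing the operator estimates and the summation on dilated tori, uniformly in the period.

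Killip observed that the boosts can be replaced by a complex spectral parameter in the same determinant [13, Appendix A]. On the line, Klaus [8] extended the bounds to $1\le p<2$. Haque–Killip–Vişan–Zhang [5] enlarged the range of regularities and proved equicontinuity. This lets them deduce well-posedness on the line from the $H^s$ theory of Harrop-Griffiths–Killip–Vişan [6]. All these proofs of the bounds rest on the trace series and on the results of [7].

### What is new

The contribution of this paper is the proof. For an integer $\kappa\ge1$ and each $n\in\mathbb Z$, we solve
$$
w_x+\kappa(1-in)w=u-\sigma\bar uw^2
$$
and use the numbers $\operatorname{Re}\langle w,u\rangle$.

The main observation is that the Wiener algebra $A$ fits this equation exactly. Multiplication by an element of $A$ is bounded on $X$, and $(\partial_x+\kappa(1-in))^{-1}$ maps $X$ back into $A$ because $p<\infty$. These two facts construct $w$ and bound the entire nonlinear remainder in one line.

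| Step | In [13], using [7] | Here |
|---|---|---|
| Conserved quantity | Series of operator traces | One integral of a scalar fixed point |
| Conservation | Termwise differentiation and operator identities | Three polynomial identities |
| Quadratic term | Trace computations on $\mathbb R$ and on tori | Plancherel |
| Remainder | Logarithmic Hilbert–Schmidt bounds, then Young | Cauchy–Schwarz, then Young |
| Large data | Scaling and dilated tori | Frequency blocks of length $\kappa$ |
| Line and circle | Separate arguments | One argument |

Several ingredients are borrowed.

* The Riccati equation and its local conservation law are classical [14, 11, 2]. The identities (11) below are the zero-curvature equations of [1].
* The Riccati solution appears in [6] as a ratio of diagonal Green's functions. Klaus [9] recently used it for a different problem, the defocusing equation in $M^{\infty,1}(\mathbb R)$.
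* Summing over frequency translates is Oh and Wang's idea, and we implement it with Killip's complex parameter.
* Taking $\kappa$ large to gain smallness, and closing with a continuity argument, follows [7].

## 2. Frequency blocks

Let $A$ be the space of functions on $\mathcal M$ with $\|g\|_A=\int|\hat g|\,d\xi<\infty$. It is a Banach space with $\|gh\|_A\le\|g\|_A\|h\|_A$, and $H^1\subset A\subset L^\infty$ continuously.

Fix an integer $\kappa\ge1$. The blocks $I_m=[m\kappa,(m+1)\kappa)$, $m\in\mathbb Z$, have $d\xi$-measure $\kappa$ in both geometries. For $f\in L^2$ define
$$
a_m(f)=\Big(\frac1\kappa\int_{I_m}|\hat f|^2d\xi\Big)^{1/2},\qquad \|f\|_\kappa=\|a(f)\|_{\ell^p}.
$$
Each block consists of $\kappa$ unit intervals, and $\|c\|_{\ell^p}\le\|c\|_{\ell^2}\le\kappa^{1/2-1/p}\|c\|_{\ell^p}$ for $c\in\mathbb R^\kappa$. Hence
$$
\kappa^{-1/2}\|f\|_X\le\|f\|_\kappa\le\kappa^{-1/p}\|f\|_X. \tag{2}
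$$

Set
$$
z_n=\kappa(1-in),\qquad R_n=(\partial_x+z_n)^{-1},\qquad \omega_j=\frac3{1+|j|}.
$$
The Fourier multiplier $R_n$ is bounded on $A$, and from $L^2$ to $H^1$. If $\xi\in I_m$ and $y=\xi/\kappa-n$, then $z_n+i\xi=\kappa(1+iy)$ and $1+|n-m|\le2+|y|\le3|1+iy|$. Thus
$$
\frac1{|z_n+i\xi|}\le\frac{\omega_{n-m}}\kappa\qquad(\xi\in I_m). \tag{3}
$$
Finally, put
$$
b_n(f)=\sum_m\omega_{n-m}\,a_m(f),\qquad K=18p .
$$

**Lemma 1.** *We have $\|\omega\|_{\ell^2}\le K$. For $f,h\in L^2$ and $g\in A$,*
$$
\sup_nb_n(f)\le\|b(f)\|_{\ell^{3p/2}}\le K\|f\|_\kappa, \tag{4}
$$
$$
\|R_nf\|_A\le b_n(f),\qquad |\langle R_nh,f\rangle|\le b_n(f)\,\|h\|_\kappa, \tag{5}
$$
$$
\|\bar fg\|_\kappa\le2\|f\|_\kappa\|g\|_A. \tag{6}
$$

*Proof.* Let $s=\frac{3p}{3p-1}\in(1,2)$. Since $\sum_j(1+|j|)^{-s}\le1+\frac2{s-1}<6p$, we have $\|\omega\|_{\ell^2}\le\|\omega\|_{\ell^s}\le K$. As $\frac1s+\frac1p=1+\frac2{3p}$, Young's inequality gives (4).

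By Cauchy–Schwarz,
$$
\frac1\kappa\int_{I_m}|\hat f|\,d\xi\le a_m(f),\qquad 
\frac1\kappa\int_{I_m}|\hat f||\hat h|\,d\xi\le a_m(f)\,a_m(h)\le a_m(f)\|h\|_\kappa .
$$
Multiplying by $\omega_{n-m}$, summing in $m$ and using (3) gives (5).

For (6), write $\widehat{\bar fg}(\xi)=\int\hat g(\theta)\overline{\hat f(\theta-\xi)}\,d\theta$. If $\theta\in I_l$ and $\xi\in I_m$, then $\theta-\xi\in I_{l-m-1}\cup I_{l-m}$. Minkowski's inequality therefore gives
$$
a_m(\bar fg)\le\sum_l\|\hat g\|_{L^1(I_l)}\big(a_{l-m-1}(f)+a_{l-m}(f)\big).
$$
Now take the $\ell^p$ norm in $m$. ∎

## 3. The Riccati equation controls the norm

From now on,
$$
r=\sigma\bar u,\qquad \delta=\frac1{4K^2}.
$$
Neither $K$ nor $\delta$ depends on $\kappa$.

**Lemma 2.** *Let $u\in L^2$ and $\|u\|_\kappa\le\delta$. For each $n\in\mathbb Z$, the equation*
$$
w=R_n(u-rw^2) \tag{7}
$$
*has exactly one solution $w_n$ in the closed unit ball of $A$, and $\|w_n\|_A<1$. The numbers $\alpha_n(u)=\operatorname{Re}\langle w_n,u\rangle$ satisfy*
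$$
\tfrac14\|u\|_\kappa^2\le\|\alpha(u)\|_{\ell^{p/2}}\le2K^2\|u\|_\kappa^2. \tag{8}
$$

*Proof.* Write $a_n=a_n(u)$ and $b_n=b_n(u)$. By Lemma 1, $\|R_nu\|_A\le b_n\le K\delta\le\frac18$, and
$$
\|R_n(rg)\|_A\le K\|rg\|_\kappa\le2K\delta\|g\|_A\le\tfrac14\|g\|_A\qquad(g\in A). \tag{9}
$$
So the right side of (7) maps the closed unit ball of $A$ into itself, with Lipschitz constant at most $\frac12$. Its unique fixed point satisfies $\|w_n\|_A\le b_n+\frac14\|w_n\|_A$. Hence
$$
\|w_n\|_A\le\tfrac43b_n<1.
$$
Also $w_n\in H^1$, because $u-rw_n^2\in L^2$.

The quadratic part of $\alpha_n$ is
$$
q_n=\operatorname{Re}\langle R_nu,u\rangle=\int\frac{\kappa\,|\hat u(\xi)|^2}{|z_n+i\xi|^2}\,d\xi .
$$
On $I_n$ we have $|z_n+i\xi|^2\le2\kappa^2$. Together with (3), this gives $\frac12a_n^2\le q_n\le\sum_m\omega_{n-m}^2a_m^2$. By Young's inequality,
$$
\tfrac12\|u\|_\kappa^2\le\|q\|_{\ell^{p/2}}\le K^2\|u\|_\kappa^2. \tag{10}
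$$

By (7), (5) and (6), the remainder satisfies
$$
|\alpha_n-q_n|\le|\langle R_n(rw_n^2),u\rangle|\le2b_n\|u\|_\kappa\|w_n\|_A^2\le4\|u\|_\kappa\,b_n^3 .
$$
Thus (4) and $4K^3\delta^2\le\frac14$ give
$$
\|\alpha-q\|_{\ell^{p/2}}\le4\|u\|_\kappa\|b\|_{\ell^{3p/2}}^3\le4K^3\|u\|_\kappa^4\le\tfrac14\|u\|_\kappa^2 .
$$
Combining this with (10) proves (8). ∎

## 4. Conservation

**Lemma 3.** *Let $u$ be a smooth solution of* (NLS) *with $\|u(t)\|_\kappa\le\delta$ for $t$ in an open interval $J$. Then each $\alpha_n(u(t))$ is constant on $J$.*

*Proof.* We fix $n$ and drop it from the notation.

*Regularity.* The map $(t,w)\mapsto w-R(u(t)-r(t)w^2)$ is $C^1$ from $J\times A$ to $A$. Its derivative in $w$ is $h\mapsto h+2R(rwh)$. For $\|w\|_A\le1$, this is within $\frac12$ of the identity by (9), so it is invertible. The implicit function theorem and the uniqueness in Lemma 2 give $w\in C^1(J;A)$. Then (7) gives $w\in C^1(J;H^1)$ and
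$$
w_x=u-zw-rw^2 .
$$

*The time derivative of $w$.* Define
$$
F_0=u_x-zu,\qquad F_1=z^2-2ur,\qquad F_2=r_x+zr,
$$
and let $F=F_0+F_1w+F_2w^2$. At each time, $F\in H^1\subset A$. We claim that $iw_t=F$.

Direct substitution, followed by (NLS) and its complex conjugate, gives
$$
\begin{aligned}
\partial_xF_0+zF_0+uF_1&=u_{xx}-2u^2r=iu_t,\\
\partial_xF_1+2rF_0+2uF_2&=0,\\
\partial_xF_2-zF_2+rF_1&=r_{xx}-2ur^2=-ir_t .
\end{aligned} \tag{11}
$$
Expand $(\partial_x+z+2rw)F$ in powers of $w$, using the formula for $w_x$. The terms $\pm2rF_2w^3$ cancel, and the coefficients of $1,w,w^2$ are the three left sides of (11). Hence $(\partial_x+z+2rw)F=iu_t-ir_tw^2$, that is,
$$
F=R(iu_t-ir_tw^2-2rwF).
$$
Differentiating (7) in $t$ shows that $iw_t$ satisfies the same equation. So $E=iw_t-F\in A$ satisfies $E=-2R(rwE)$. By (9), $\|E\|_A\le\frac12\|E\|_A$. Thus $E=0$, as claimed.

*The conservation law.* By the formula for $w_x$ and the last two identities in (11),
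$$
\begin{aligned}
\partial_x(ur-F_2w)&=\big[(ur)_x-uF_2\big]+\big[zF_2-\partial_xF_2\big]w+rF_2w^2\\
&=rF_0+(rF_1+ir_t)w+rF_2w^2\\
&=rF+ir_tw=i\,\partial_t(rw).
\end{aligned}
$$
The function $ur-F_2w$ is a sum of products of two $H^1$ functions, so its derivative has integral zero over $\mathcal M$. Hence $\int rw\,dx=2\pi\sigma\langle w,u\rangle$ is constant on $J$. ∎

## 5. Proof of the theorem

### Part (a)

Let $N=\|u(0)\|_X$ and choose
$$
\kappa=\big\lceil(1+16K^3N)^p\big\rceil .
$$
By (2),
$$
\|u(0)\|_\kappa\le\kappa^{-1/p}N\le\frac1{16K^3}=\frac\delta{4K}.
$$
The function $t\mapsto\|u(t)\|_\kappa$ is continuous, since $\|f\|_\kappa\le\|f\|_{L^2}$. Let $J$ be the largest open interval containing $0$ on which $\|u(t)\|_\kappa<\delta$. For $t\in J$, Lemmas 2 and 3 give
$$
\|u(t)\|_\kappa^2\le4\|\alpha(u(t))\|_{\ell^{p/2}}=4\|\alpha(u(0))\|_{\ell^{p/2}}\le8K^2\|u(0)\|_\kappa^2 .
$$
Thus $\|u(t)\|_\kappa\le3K\|u(0)\|_\kappa\le\frac34\delta$ on $J$. By continuity $J$ has no finite endpoint, so $J=\mathbb R$.

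Using (2) again, and $\kappa\le2(1+16K^3N)^p$, we obtain for all $t\in\mathbb R$
$$
\|u(t)\|_X\le\kappa^{1/2}\|u(t)\|_\kappa\le3K\kappa^{\frac12-\frac1p}N\le5K\,(1+16K^3N)^{\frac p2-1}N .
$$
This proves (1), with $C(p)=5K(16K^3)^{p/2-1}$ and $K=18p$. ∎

### Part (b)

Here "the equation" means (NLS) on $\mathbb R$ and (rNLS) on $\mathbb T$.

It is classical that smooth data give global smooth solutions of (NLS) with conserved $L^2$ norm; see [12] and the references there. On $\mathbb T$, the substitution $v=e^{-4i\sigma\mu t}u$ is a bijection between smooth solutions of (NLS) and of (rNLS), and it preserves the $X$ norm. So in both geometries, smooth data give global smooth solutions of the equation that satisfy (1).

We use the same local theory as [13]. It is proved by contraction, for either sign, in [4, Theorem 1.4 and Remark 1.7] for $\mathbb R$ and in [3] for $\mathbb T$.

> **Local well-posedness.** For every $B>0$ there is $T=T(B,p)>0$ such that each $u_0$ with $\|u_0\|_X\le B$ generates a solution in $C([-T,T];X)$. This solution is unique in the auxiliary space of [4] or [3], respectively, and for smooth data it is the smooth solution. The solution map is Lipschitz from this ball to $C([-T,T];X)$.

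Let $\|u_0\|_X\le\rho$. Put $B=C(p)(1+\rho)^{p/2-1}\rho$ and $T=T(B,p)$. Define smooth data by $\hat u_{0,j}=\mathbf 1_{[-j,j)}\hat u_0$. Then $\|u_{0,j}\|_X\le\rho$, and $u_{0,j}\to u_0$ in $X$ because $p<\infty$. By (1), the corresponding solutions satisfy $\|u_j(t)\|_X\le B$ for all $j$ and $t$.

By the local theory, $u_j$ converges in $C([-T,T];X)$ to the local solution $u$ with data $u_0$. In particular, $\|u(\pm T)\|_X\le B$ and $u_j(\pm T)\to u(\pm T)$. We may therefore repeat the argument from the times $\pm T,\pm2T,\dots$, always with the same $T$.

This extends $u$ to a solution in $C(\mathbb R;X)$ that satisfies (1). Uniqueness holds on each step. Composing finitely many Lipschitz maps shows that, on every compact time interval, the solution depends Lipschitz continuously on data in bounded subsets of $X$. ∎

## References

1. M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, *The inverse scattering transform–Fourier analysis for nonlinear problems*, Stud. Appl. Math. 53 (1974).
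2. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
3. A. Grünrock, S. Herr, *Low regularity local well-posedness of the derivative nonlinear Schrödinger equation with periodic initial data*, SIAM J. Math. Anal. 39 (2008); arXiv:0704.2996.
4. S. Guo, *On the 1D cubic nonlinear Schrödinger equation in an almost critical space*, J. Fourier Anal. Appl. 23 (2017); arXiv:1411.0503.
5. S. Haque, R. Killip, M. Vişan, Y. Zhang, *Global well-posedness and equicontinuity for mKdV in modulation spaces*, arXiv:2411.05300.
6. B. Harrop-Griffiths, R. Killip, M. Vişan, *Sharp well-posedness for the cubic NLS and mKdV in $H^s(\mathbb R)$*, Forum Math. Pi 12 (2024); arXiv:2003.05011.
7. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018); arXiv:1708.05362.
8. F. Klaus, *Wellposedness of NLS in modulation spaces*, J. Fourier Anal. Appl. 29 (2023); arXiv:2204.04957.
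9. F. Klaus, *Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\mathbb R)$*, arXiv:2609.29147.
10. H. Koch, D. Tataru, *Conserved energies for the cubic nonlinear Schrödinger equation in one dimension*, Duke Math. J. 167 (2018); arXiv:1607.02534.
11. K. Konno, H. Sanuki, Y. H. Ichikawa, *Conservation laws of nonlinear-evolution equations*, Progr. Theoret. Phys. 52 (1974).
12. J. Bourgain, *Global Solutions of Nonlinear Schrödinger Equations*, AMS Colloquium Publications 46, 1999.
13. T. Oh, Y. Wang, *Global well-posedness of the one-dimensional cubic nonlinear Schrödinger equation in almost critical spaces*, J. Differential Equations 269 (2020); arXiv:1806.08761.
14. V. E. Zakharov, A. B. Shabat, *Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media*, Soviet Phys. JETP 34 (1972).
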